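\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\YY}{\mathbf Y}
\newcommand{\CC}{\mathbf C}
\newcommand{\NN}{\mathbf N}
\newcommand{\A}{\mathcal A}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\rightsquigarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Arbitrary Sets of Up- and Down-Operators]{Arbitrary Sets of Up- and Down-Operators on Young's Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Keywords}: Schur operator, Young's lattice, monoid presentation, finite presentability.}

\begin{document}

\begin{abstract}
Liu and Smith proved that the algebra generated by all of the up-operators $u_i$ and down-operators $d_i$ on Young's lattice has a quadratic presentation, and they asked which subsets of these operators have defining relations of bounded degree. We give an explicit presentation for every subset and find the least possible degree in each case. The degree is unbounded exactly when, for some $t>1$, the subset contains the pair $\{u_t,d_t\}$ but neither of the two neighboring pairs. Otherwise it is at most $4$. We also present the algebra generated by any set of operators that each change the size of one part.
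\end{abstract}

\maketitle

\section{Introduction}

For $i\in\NN=\{1,2,\dots\}$, the \emph{up-operator} $u_i$ lengthens column $i$ of a partition by one box, and the \emph{down-operator} $d_i$ shortens it by one box. Each returns $0$ when the new shape is not a partition. These are the \emph{Schur operators} of Fomin \cite{fomin}. They are a basic example in the theory of noncommutative Schur functions of Fomin and Greene \cite{FG}, and their sums are the operators $U$ and $D$ of Stanley \cite{stanley}.

For a set $S$ of up- and down-operators, let $\A_S$ be the unital complex algebra that $S$ generates. Liu and Smith \cite{LS1} and Meinel \cite{meinel} presented $\A_S$ by relations of degree at most $4$ when $S$ consists of the up-operators. The main theorem of Liu and Smith's later paper \cite{LS2} treats the set of all $u_i$ and $d_i$. It states that the quadratic relations \eqref{r1}--\eqref{r4} below, together with their transposes, are then sufficient. Here the \emph{transpose} of a word or relation is obtained by reading it backwards and interchanging $u_i$ with $d_i$. The same paper shows that $\{u_t,d_t\}$ needs relations of unbounded degree when $t>1$, and it asks \cite[Section 5]{LS2} for a characterization of the sets for which bounded degree suffices.

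We extend the main theorem of \cite{LS2} to every set $S$, finite or infinite. Call an index $t$ \emph{paired} if $u_t,d_t\in S$. Call it \emph{isolated} if $t>1$ and $t$ is paired, but neither $t-1$ nor $t+1$ is paired.

\begin{theorem}\label{main}
For every $S$, the algebra $\A_S$ is defined by those of the following relations, and of their transposes, that involve only elements of $S$:
\begin{gather}
u_iu_j=u_ju_i\qquad\text{for }|i-j|\ge2,\label{r1}\\
d_iu_j=u_jd_i\qquad\text{for }i\ne j,\label{r2}\\
d_1u_1=\id,\label{r3}\\
d_{i+1}u_{i+1}=u_id_i,\label{r4}\\
u_id_iu_i=u_i,\label{r5}\\
u_{i+1}u_id_i=u_{i+1},\qquad d_{i+1}u_{i+1}u_i=u_i,\label{r6}\\
u_{i+1}d_iu_i=d_iu_iu_{i+1},\qquad u_iu_{i+1}d_{i+1}=u_{i+1}d_{i+1}u_i,\label{r7}\\
u_iu_{i+1}u_i=u_{i+1}u_iu_i,\qquad u_{i+1}u_iu_{i+1}=u_{i+1}u_{i+1}u_i,\label{r8}\\
u_{i+1}u_{i+2}u_{i+1}u_i=u_{i+1}u_{i+2}u_iu_{i+1}\qquad\text{if none of $i,i+1,i+2$ is paired},\label{r9}\\
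u_t^{m+1}d_t^{m+1}u_t=u_t^{m+1}d_t^m\qquad\text{for $t$ isolated and $m\ge1$}.\label{r10}
\end{gather}
\end{theorem}

Relations \eqref{r8} are the local plactic relations of \cite{FG}. Relation \eqref{r9} comes from \cite{LS1,meinel}, and \eqref{r10} comes from \cite{LS2}. The content of the theorem is that a single list is complete for all $S$ at once.

Our second result answers the question of Liu and Smith with the optimal bound. Let $\delta(S)$ be the least $D$ such that the ideal of relations among the elements of $S$ is generated in degree at most $D$, with $\delta(S)=\infty$ if there is no such $D$. A single operator satisfies no relation, so we assume $|S|\ge2$.

\begin{theorem}\label{degree}
Let $|S|\ge 2$.
\begin{enumerate}
\item[(a)] If some index is isolated, then $\delta(S)=\infty$.
\item[(b)] Suppose no index is isolated, and $S$ contains $\{u_i,u_{i+1},u_{i+2}\}$ or $\{d_i,d_{i+1},d_{i+2}\}$ for some $i$ with none of $i,i+1,i+2$ paired. Then $\delta(S)=4$.
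\item[(c)] Suppose $S$ consists of all up- and down-operators, or $S$ contains no set of the form $\{u_i,u_{i+1}\}$, $\{d_i,d_{i+1}\}$, or $\{u_{i+1},d_{i+1}\}$ with $i\ge1$. Then $\delta(S)=2$.
\item[(d)] In all other cases, $\delta(S)=3$.
\end{enumerate}
\end{theorem}

For instance, $\{u_2,d_2\}$ and $\{u_1,u_2,d_2,u_3\}$ need relations of unbounded degree, while $\{u_2,d_2,u_3,d_3\}$ needs only cubic ones. The quadratic presentation of \cite{LS2} does not survive truncation, since $\delta(\{u_i,d_i\mid i\le n\})=3$ for every finite $n\ge2$.

We deduce these theorems from a more general one. For distinct $i,j\ge0$, consider the operator that replaces one part of size $i$ by a part of size $j$, and returns $0$ if there is no part of size $i$. (Parts of size $0$ are always available.) We record this operator as an edge $i\to j$, so that $u_i$ is $i-1\to i$ and $d_i$ is $i\to i-1$. Theorem~\ref{general} presents the algebra generated by the edges of an arbitrary directed graph. It has the following consequence.

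\begin{theorem}\label{fp}
The algebra generated by a finite set of edges is finitely presented if and only if the graph they form has no strongly connected component with exactly two vertices, both of them positive.
\end{theorem}

Section 2 rewrites the operators in terms of particles. Section 3 treats arbitrary directed graphs and proves Theorem~\ref{fp}, and Section 4 proves Theorems~\ref{main} and~\ref{degree}.

\section{Preliminaries}

The particle model described in this section is the one used by Korff and Stroppel \cite{KS} and Meinel \cite{meinel}.

\subsection{Partitions and configurations}
Let $V=\{0,1,2,\dots\}$. A \emph{configuration} is a finitely supported vector $\alpha=(\alpha_i)_{i\in V}$ of nonnegative integers, viewed as having $\alpha_i$ particles at $i$. We put $|\alpha|=\sum_i\alpha_i$, write $\eps_i$ for the unit vectors, and compare configurations entrywise.

On the vector space with basis the configurations, let $p_i$ add a particle at $i$. Let $q_i$ remove a particle at $i$, returning $0$ if there is none. Then $q_ip_i=\id$, and operators with different subscripts commute. Hence every product of these operators has the form
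\[p^\beta q^\alpha=\prod_ip_i^{\beta_i}\prod_iq_i^{\alpha_i}.\]
This operator sends $\gamma$ to $\gamma-\alpha+\beta$ if $\gamma\ge\alpha$, and annihilates $\gamma$ otherwise.

Let $\YY$ be Young's lattice. We identify a partition with the configuration supported on $\NN$ that counts its parts of each size. Then $p_i$ and $q_i$ act on $\CC[\YY]$ for $i\ge1$, and we let $p_0$ and $q_0$ act on $\CC[\YY]$ as the identity. An edge $i\to j$ acts as $p_jq_i$. In particular, $u_i$ acts as $p_iq_{i-1}$ and $d_i$ acts as $p_{i-1}q_i$.

The next lemma is proved by the argument of \cite[Proposition 3.2]{LS2}.

\begin{lemma}\label{indep}
The operators $p^\beta q^\alpha$ on configurations are linearly independent. Those with $\alpha_0=\beta_0=0$ are linearly independent on $\CC[\YY]$.
\end{lemma}
\begin{proof}
In a nontrivial linear combination, choose a minimal $\alpha$ that occurs, and apply the combination to $\alpha$. Only the terms with this $\alpha$ survive, and they give distinct configurations $\beta$.
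\end{proof}

\subsection{Graphs and words}
Let $G$ be a directed graph on $V$ without loops or repeated edges. We write $i\re j$, and say that $i$ \emph{reaches} $j$, if there is a directed walk of positive length from $i$ to $j$. The strongly connected components of $G$ are called \emph{classes}, and a class is \emph{trivial} if it has one vertex. Thus $i\re i$ exactly when the class of $i$ is nontrivial. For a class $C$, let $R(C)$ be the set of vertices reached from $C$.

Whenever $i\re j$, we introduce a letter $x_{ji}$ with \emph{source} $i$, \emph{target} $j$, and \emph{value} $p_jq_i$. This value is the product of the values of the edges along any walk of positive length from $i$ to $j$. A word has \emph{type} $(\alpha,\beta)$ if the product of the values of its letters, as an operator on configurations, is $p^\beta q^\alpha$. Since always $|\alpha|=|\beta|$, two words act identically on $\YY$ if and only if their types differ by an integer multiple of $(\eps_0,\eps_0)$.

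\begin{example}
The word $u_3u_2=x_{32}x_{21}$ has value $p_3q_2p_2q_1=p_3q_1$ and type $(\eps_1,\eps_3)$. The word $u_2u_3$ has type $(\eps_1+\eps_2,\eps_2+\eps_3)$.
\end{example}

In the free algebra on the edges of $G$, let $I_G$ be the annihilator of $\CC[\YY]$. By Lemma~\ref{indep}, the elements of $I_G$ of degree at most $D$ are spanned by the differences of identically acting words of length at most $D$. So a list of such differences generates $I_G$ if and only if any two identically acting words are connected by substitutions from the list. We may therefore work with words throughout.

\section{The algebra of a directed graph}\label{secgraph}

Fix $G$. A \emph{crown} consists of $2r$ distinct vertices $i_1,\dots,i_r,j_1,\dots,j_r$, with $r\ge2$, such that the relations $\re$ between distinct members are exactly $i_a\re j_a$ and $i_a\re j_{a+1}$. Subscripts are read modulo $r$. In this section, $\equiv$ is the congruence on words in the letters $x_{ji}$ generated by
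\begin{gather}
x_{kj}x_{ji}\equiv x_{ki},\label{x1}\\
x_{lk}x_{ji}\equiv x_{ji}x_{lk}\qquad\text{for $k\ne j$ and $l\ne i$},\label{x2}\\
x_{j_1i_1}x_{j_2i_2}\cdots x_{j_ri_r}\equiv x_{j_2i_1}x_{j_3i_2}\cdots x_{j_1i_r}\qquad\text{for each crown},\label{x3}\\
z^{m+1}y^{m+1}z\equiv z^{m+1}y^m,\qquad yz^{m+1}y^{m+1}\equiv z^my^{m+1}\qquad\text{for }m\ge0.\label{x4}
\end{gather}
Relations \eqref{x4} are imposed only for classes $\{k,c\}$ with two vertices $k<c$, with $z=x_{ck}$ and $y=x_{kc}$.

Congruent words have the same type. This is immediate for \eqref{x1}--\eqref{x3}, and for \eqref{x4} it holds because $z^my^m$ has value $p_c^mq_c^m$. Our goal is the converse. We first find a standard form for words whose sources lie in one class. We then sort an arbitrary word into blocks of this kind and compare the sorted words of a given type.

\subsection{A single class}
A \emph{$C$-word} is a word all of whose sources lie in the class $C$. Suppose for now that $C$ is nontrivial. Fix $c\in C$, taking the larger vertex if $|C|=2$, and put
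\[y_l=x_{lc}\quad(l\in R(C)\setminus\{c\}),\qquad z_k=x_{ck}\quad(k\in C\setminus\{c\}).\]
By \eqref{x2}, the $y_l$ commute with each other, and so do the $z_k$. Since $x_{lk}\equiv y_lz_k$ and $x_{cc}\equiv z_ky_k$, every $C$-word is congruent to a word in the $y_l$ and $z_k$.

The following lemma explains why only classes of size two need an infinite family of relations. A third vertex allows us to derive that family.

\begin{lemma}\label{shift}
Up to congruence, the word $f_m=z_k^my_k^m$ does not depend on $k\in C\setminus\{c\}$. Moreover,
\begin{alignat}{2}
y_lf_{m+1}&\equiv f_my_l&\qquad&\text{for }m\ge0,\label{s1}\\
f_{m+1}z_k&\equiv z_kf_m&&\text{for }m\ge0,\label{s2}\\
f_rf_m&\equiv f_m&&\text{for }0\le r\le m,\label{s3}\\
z_ky_lf_m&\equiv y_lz_kf_m&&\text{for $k\ne l$ and $m\ge1$}.\label{s4}
\end{alignat}
\end{lemma}
\begin{proof}
Take distinct $k\in C\setminus\{c\}$ and $l\in R(C)\setminus\{c\}$, and let $h=x_{lk}\equiv y_lz_k$. By \eqref{x2}, $h$ commutes with $y_l$ and $z_k$. By \eqref{x1}, $hy_k\equiv y_l$, and also $z_lh\equiv z_k$ if $l\in C$.

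If $l\in C$, induction on $m$ gives $h^my_k^m\equiv y_l^m$ and $z_l^mh^m\equiv z_k^m$. Thus $z_l^my_l^m\equiv z_l^mh^my_k^m\equiv z_k^my_k^m$, which is the first claim.

For \eqref{s1}, choose $k\in C\setminus\{c,l\}$ if possible. Then
\[y_lz_k^{m+1}y_k^{m+1}\equiv hz_k^my_k^{m+1}\equiv z_k^m(hy_k)y_k^m\equiv z_k^my_ly_k^m\equiv f_my_l.\]
For \eqref{s2}, choose $l\in C\setminus\{c,k\}$ if possible. Then
\[z_l^{m+1}y_l^{m+1}z_k\equiv z_l^{m+1}y_l^mh\equiv z_l^m(z_lh)y_l^m\equiv z_l^mz_ky_l^m\equiv z_kf_m.\]
If either choice is impossible, then $|C|=2$ and the required congruence is one of the relations \eqref{x4}.

Applying \eqref{s2} $r$ times gives $f_rz_k^m\equiv z_k^m$, and hence \eqref{s3}. Finally, for $k\ne l$ we have $z_ky_l\equiv z_khy_k\equiv hz_ky_k\equiv y_lz_kf_1$, so \eqref{s4} follows from \eqref{s3}.
\end{proof}

\begin{proposition}\label{block}
Let $C$ be any class. The types of $C$-words are exactly the pairs $(\alpha,\beta)$ with $\alpha$ supported on $C$, $\beta$ supported on $R(C)$, and $|\alpha|=|\beta|$. Any two $C$-words of the same type are congruent.
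\end{proposition}
\begin{proof}
If $C=\{c\}$ is trivial, then the letters $x_{jc}$ commute by \eqref{x2}, and $\prod_jx_{jc}^{\beta_j}$ has type $(|\beta|\eps_c,\beta)$. This proves both claims for trivial classes.

Let $C$ be nontrivial. Call a word \emph{standard} if it has the form $Pf_NQ$, where $P$ is a product of at most $N$ letters $y_l$ and $Q$ is a product of at most $N$ letters $z_k$. Up to reordering $P$ and $Q$, the standard words are
\[\Big(\prod_{l\ne c}y_l^{\beta_l}\Big)\,f_N\,\Big(\prod_{k\ne c}z_k^{\alpha_k}\Big),\qquad N=|\alpha|=|\beta|,\]
with $(\alpha,\beta)$ as in the statement. This word has type $(\alpha,\beta)$, because its factors with subscript $c$ multiply to $q_c^{N-\beta_c}p_c^Nq_c^Np_c^{N-\alpha_c}=p_c^{\beta_c}q_c^{\alpha_c}$.

It remains to show that every $C$-word is congruent to a standard word. The empty word is standard, so it is enough to multiply a standard word $Pf_NQ$ on the left by $y_l$ or $z_k$. Let $r\le N$ be the length of $P$.

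\smallskip\noindent\textbf{Case 1.} The new letter is $y_l$. If $r<N$, the product is standard. If $r=N$, then \eqref{s1} gives $y_lPf_N\equiv y_lP\equiv y_lPf_{N+1}$, and $y_lPf_{N+1}Q$ is standard.

\smallskip\noindent\textbf{Case 2.} The new letter is $z_k$, and $y_k$ occurs in $P$. Write $P\equiv y_kP'$, where $P'$ has length $r-1$. By \eqref{s1} and \eqref{s3},
\[z_kPf_NQ\equiv f_1P'f_NQ\equiv P'f_rf_NQ\equiv P'f_NQ.\]

\smallskip\noindent\textbf{Case 3.} The new letter is $z_k$, and $y_k$ does not occur in $P$. If $P=y_lP'$, then \eqref{s1} and \eqref{s4} give
\[z_ky_lP'f_N\equiv z_ky_lf_{N-r+1}P'\equiv y_lz_kf_{N-r+1}P'\equiv y_lz_kP'f_N.\]
Induction on $r$ yields $z_kPf_NQ\equiv Pz_kf_NQ$. By \eqref{s2}, this is congruent to the standard word $Pf_{N+1}z_kQ$.
\end{proof}

We write $[\alpha,\beta]$ for any $C$-word of type $(\alpha,\beta)$. A letter can be split off from either end of such a word.

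\begin{corollary}\label{split}
Let $[\alpha,\beta]$ be a $C$-word, let $i\in C$, and suppose $\beta_j>0$.
\begin{enumerate}
\item[(a)] If $\alpha_i>0$ and $j\notin C$, then $[\alpha,\beta]\equiv[\alpha-\eps_i,\beta-\eps_j]\,x_{ji}$.
\item[(b)] There is a $C$-word $W$ such that $x_{j'i}W\equiv[\alpha,\beta-\eps_j+\eps_{j'}]$ for all $j'\in R(C)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (b), take $W=[\alpha,\beta-\eps_j+\eps_i]$ if $C$ is nontrivial, and $W=[\alpha-\eps_i,\beta-\eps_j]$ if $C$ is trivial. In each assertion the two sides are $C$-words of the same type.
\end{proof}

\subsection{Sorted words}
A finite list $C_1,\dots,C_s$ of distinct classes is \emph{admissible} if no class reaches a later one. Every finite set of classes has an admissible ordering. A \emph{sorted word} is a product of \emph{blocks}
\begin{equation}\label{sorted}
[\alpha^s,\beta^s]\cdots[\alpha^2,\beta^2][\alpha^1,\beta^1],
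\end{equation}
where $[\alpha^a,\beta^a]$ is a possibly empty $C_a$-word. Since $\beta^a$ vanishes on $C_b$ for $b>a$, this word has type $(\sum_a\alpha^a,\sum_a\beta^a)$.

If neither of two classes reaches the other, then their blocks commute by \eqref{x2}. Any two admissible orderings are connected by adjacent swaps of such classes. So the congruence class of \eqref{sorted} does not depend on the admissible ordering.

\begin{lemma}\label{sort}
Every word whose sources lie in $C_1\cup\dots\cup C_s$ is congruent to a sorted word.
\end{lemma}
\begin{proof}
Consider adjacent letters $x_{lk}x_{ji}$ with $k\in C_a$, $i\in C_b$, and $a<b$. Admissibility gives $l\ne i$. If $k=j$, contract the two letters by \eqref{x1}. Otherwise, swap them by \eqref{x2}. Each step either shortens the word or removes an inversion, so the process ends at a sorted word.
\end{proof}

\begin{proposition}\label{types}
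Any two words of the same type are congruent.
\end{proposition}
\begin{proof}
Let the type be $(\alpha,\beta)$, and sort both words using one admissible list. In both sorted words, $\alpha^a$ is the restriction of $\alpha$ to $C_a$. Let $H$ be the bipartite graph that joins each listed class $C_a$ to the vertices of $R(C_a)$. A sorted word of type $(\alpha,\beta)$ is then described by an array $(\beta^a_j)$ of nonnegative integers on the edges of $H$, with row sums $|\alpha^a|$ and column sums $\beta_j$. By Proposition~\ref{block}, every such array occurs and determines its word up to congruence.

We use the standard fact that these arrays are connected by moves along chordless cycles (compare \cite{OH}), and we recall its proof. A \emph{move} along a cycle of $H$ alternately subtracts and adds $1$ on its edges, and it is allowed if the result is nonnegative. The difference of two distinct arrays has zero row and column sums, so its support contains a cycle with alternating signs. A move along this cycle brings the arrays closer. If a cycle has a chord, then a move along it is a composite of two moves along shorter cycles, one adding $1$ on the chord and the other subtracting $1$. Both are allowed when performed in that order.

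It thus suffices to consider a chordless cycle with classes $D_1,\dots,D_r$ and vertices $j_1,\dots,j_r$, and a move that subtracts $1$ at each $(D_a,j_a)$ and adds $1$ at each $(D_a,j_{a+1})$.

\smallskip\noindent\textbf{Case 1.} Suppose $r=2$. We may assume that $D_1$ precedes $D_2$ in the list. As $j_1,j_2\in R(D_1)$, neither vertex lies in a class later than $D_1$. Choose $i_2\in D_2$ with $\alpha_{i_2}>0$. By Corollary~\ref{split}(a), we can split $x_{j_2i_2}$ from the right end of the $D_2$-block before the move, and $x_{j_1i_2}$ after the move, with the same remainder. By \eqref{x2}, these letters slide to the right until they meet the $D_1$-block. By Corollary~\ref{split}(b), we now need only show that
\begin{equation}\label{exchange}
x_{j_2i_2}x_{j_1i_1}\equiv x_{j_1i_2}x_{j_2i_1}
\end{equation}
for some $i_1\in D_1$. Note that $i_2\notin\{i_1,j_1,j_2\}$ and that \eqref{exchange} is symmetric in $j_1$ and $j_2$.

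Suppose first that $j_1\re j_2$. We can choose $i_1\ne j_1$, since a trivial class does not reach itself. Then \eqref{x1} and \eqref{x2} give
\[x_{j_2i_2}x_{j_1i_1}\equiv x_{j_2j_1}x_{j_1i_2}x_{j_1i_1}\equiv x_{j_2j_1}x_{j_1i_1}x_{j_1i_2}\equiv x_{j_2i_1}x_{j_1i_2}\equiv x_{j_1i_2}x_{j_2i_1}.\]
By symmetry, we may now assume that neither of $j_1,j_2$ reaches the other. Choose any $i_1\in D_1$. Then neither of $j_1,j_2$ equals or reaches $i_1$ or $i_2$. If $i_2\re i_1$, both sides of \eqref{exchange} are congruent to $x_{j_1i_1}x_{j_2i_1}x_{i_1i_2}$. If not, the four vertices form a crown, and \eqref{exchange} follows from \eqref{x2} and \eqref{x3}.

\smallskip\noindent\textbf{Case 2.} Suppose $r\ge3$. Choose $i_a\in D_a$ with $\alpha_{i_a}>0$. Since there is no chord, $i_a\re j_b$ exactly when $b\in\{a,a+1\}$. As $r\ge3$, transitivity rules out $i_a\re i_b$ and $j_a\re j_b$ for $a\ne b$. Also, $j_a$ cannot equal or reach any $i_b$, for it would then reach both $j_b$ and $j_{b+1}$. So these vertices form a crown.

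Let $E$ consist of the listed classes that contain, or are reached from, some $j_a$. No $D_a$ belongs to $E$, and there is an admissible ordering in which $E$ comes first. Use this ordering. Before the move, split $x_{j_ai_a}$ from the right end of each $D_a$-block. After the move, split off $x_{j_{a+1}i_a}$ instead, with the same remainder. By \eqref{x2}, all of these letters slide to the right until they stand just to the left of the blocks of $E$. They commute with one another, and the two resulting words differ by one application of \eqref{x3}.
\end{proof}

\subsection{The action on partitions}
It remains to account for the vertex $0$.

\begin{theorem}\label{general}
The algebra of operators on $\CC[\YY]$ generated by the edges of $G$ is presented by the letters $x_{ji}$, relations \eqref{x1}--\eqref{x4}, and the relations
\begin{equation}\label{x5}
\begin{cases}
x_{00}\equiv\id&\text{if the class of $0$ is nontrivial},\\
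x_{0i}x_{j0}\equiv x_{ji}\ \text{ for all $i\re0\re j$}&\text{if the class of $0$ is trivial}.
\end{cases}
\end{equation}
\end{theorem}
\begin{proof}
Relations \eqref{x5} hold on $\YY$; in the second case this is because $i\ne j$. Let $w$ and $w'$ act identically on $\YY$, so that their types differ by a multiple of $(\eps_0,\eps_0)$. By Proposition~\ref{types}, it suffices to make their types equal by using the relations.

Suppose the class of $0$ contains a vertex $k\ne0$. The word $F=x_{0k}^Nx_{k0}^N$ reduces to $\id$ by \eqref{x1} and \eqref{x5}, and it has value $p_0^Nq_0^N$. For large $N$, the words $wF$ and $w'F$ have the same type.

Suppose the class of $0$ is trivial, and consider a sorted word of type $(\alpha,\beta)$ with $\alpha_0,\beta_0>0$. The block of $\{0\}$ has a leftmost letter $x_{j0}$. By Corollary~\ref{split}(a), we can split a letter $x_{0i}$ from the block of a later class, and by \eqref{x2} we can slide it next to $x_{j0}$. All letters with target $0$ lie to the left of all letters with source $0$, so applying \eqref{x5} lowers both $\alpha_0$ and $\beta_0$ by one. After sorting and repeating, we may assume that $w$ and $w'$ each satisfy $\min(\alpha_0,\beta_0)=0$. Their types are then equal.
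\end{proof}

For the negative direction, we use \cite[Proposition 4.4]{LS2}, which states that for $t>1$ the ideal of relations between $u_t$ and $d_t$ is not generated in bounded degree. (These two operators generate the monogenic free inverse monoid, so this is also a case of Schein's theorem \cite{schein}; see \cite{GS} for a strengthening.)

\begin{proposition}\label{unbounded}
If $G$ has a class $C=\{k,c\}$ with $0<k<c$, then $I_G$ is not generated in bounded degree.
\end{proposition}
\begin{proof}
The class $C$ contains both edges $k\to c$ and $c\to k$. Let $I'\subseteq I_G$ be the ideal of relations in the free algebra on these two edges. After renaming vertices, $I'$ is the ideal of relations between $u_2$ and $d_2$. Define a homomorphism $\pi$ onto this free algebra by fixing the two edges, sending the edges inside other classes to $1$, and sending the edges between classes to $0$.

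Let $w$ and $w'$ be words in the edges that act identically on $\YY$. They have the same vector $\beta-\alpha$. A word uses an edge between classes if and only if $\beta-\alpha$ has nonzero sum over some class. Indeed, if it uses such edges, then some class is left but never entered. So either $\pi(w)=\pi(w')=0$, or neither word uses such an edge. In the latter case, the types of $\pi(w)$ and $\pi(w')$ are the restrictions to $C$ of the types of $w$ and $w'$. These agree because $0\notin C$.

Hence $\pi(I_G)=I'$. As $\pi$ is surjective and does not raise degree, generators of bounded degree for $I_G$ would give generators of bounded degree for $I'$, which do not exist.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fp}]
If $G$ has finitely many edges, then there are finitely many letters $x_{ji}$, and finitely many relations in Theorem~\ref{general} other than \eqref{x4}. For a class $\{0,c\}$, relations \eqref{x4} follow from $yz\equiv x_{00}\equiv\id$. This proves sufficiency. Necessity follows from Proposition~\ref{unbounded}, since a finitely presented algebra is finitely presented on each of its finite generating sets.
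\end{proof}

\section{Subalgebras of up- and down-operators}

Let $G$ be the graph with an edge $i-1\to i$ for each $u_i\in S$ and an edge $i\to i-1$ for each $d_i\in S$. Its classes are intervals. The classes of size two that avoid $0$ are exactly the sets $\{t-1,t\}$ with $t$ isolated.

\subsection{Proof of relations}
From now on, $\equiv$ is the congruence on words in $S$ generated by the relations of Theorem~\ref{main}, and a reference to one of these relations includes its transpose. Substituting $u_i=p_iq_{i-1}$ and $d_i=p_{i-1}q_i$ shows that they all hold on $\YY$.

\begin{definition}
If $v$ lies in a nontrivial class, let $e_v$ be whichever of $u_vd_v$ and $d_{v+1}u_{v+1}$ is a word in $S$. (If both are, they are congruent by \eqref{r4}.) For $i\re j$, we now interpret $x_{ji}$ as the following word in $S$:
\[x_{ji}=\begin{cases}u_ju_{j-1}\cdots u_{i+1}&\text{if }i<j,\\ e_i&\text{if }i=j,\\ d_{j+1}d_{j+2}\cdots d_i&\text{if }i>j.\end{cases}\]
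\end{definition}

We will check that these words satisfy the relations of Theorem~\ref{general}. For a letter $g\in S$, relations \eqref{r5} and \eqref{r6} say that
\begin{equation}\label{absorb}
e_vg\equiv g\ \text{ if $g$ has target $v$},\qquad ge_v\equiv g\ \text{ if $g$ has source $v$}.
\end{equation}
Relations \eqref{r1}, \eqref{r2}, and \eqref{r7} give
\begin{equation}\label{away}
e_vg\equiv ge_v\ \text{ if $v$ is neither the source nor the target of $g$}.
\end{equation}
Relations \eqref{x4} hold for a class $\{t-1,t\}$ by \eqref{r5} and \eqref{r10} if $t>1$, and by \eqref{r3} if $t=1$.

\begin{lemma}\label{walk}
Relation \eqref{x1} holds.
\end{lemma}
\begin{proof}
Read from right to left, $x_{kj}x_{ji}$ is a walk from $i$ to $k$. A step followed at once by its reverse is a factor $e_v$. If the walk has length at least three, this factor can be deleted by \eqref{absorb}. We eventually reach a nonempty walk that never turns back, or a closed walk of length two. Either one is congruent to $x_{ki}$.
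\end{proof}

\begin{lemma}\label{local}
Suppose $a=u_v$ and $b=u_{v+1}$ lie in $S$. Then $ba$ commutes, up to congruence, with each of the following that is a word in $S$:
\[a,\qquad b,\qquad e_v,\qquad d_{v-1}d_v,\qquad d_{v+1}d_{v+2},\qquad u_{v+2}b,\qquad au_{v-1}.\]
\end{lemma}
\begin{proof}
For $a$ and $b$, this is \eqref{r8}. Below we use \eqref{r1}, \eqref{r2}, \eqref{r8}, \eqref{absorb}, and \eqref{away} freely. For $e_v$, we prove the stronger statement
\begin{equation}\label{swap}
e_v\,ba\equiv ab\equiv ba\,e_v.
\end{equation}
If $v$ is paired, then
\[ad_v\,ba\equiv abe_{v-1}\equiv ae_{v-1}b\equiv ab,\qquad ba\,ad_v\equiv abad_v\equiv abe_v\equiv ab.\]
If $v+1$ is paired, then
\[d_{v+1}b\,ba\equiv d_{v+1}bab\equiv e_vab\equiv ab,\qquad ba\,d_{v+1}b\equiv e_{v+1}ab\equiv ae_{v+1}b\equiv ab.\]
The next two words are handled by
\begin{gather*}
ba\,d_{v-1}d_v\equiv d_{v-1}be_v\equiv d_{v-1}b\equiv bd_{v-1}e_{v-1}\equiv d_{v-1}d_v\,ba,\\
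ba\,d_{v+1}d_{v+2}\equiv e_{v+1}d_{v+2}a\equiv d_{v+2}a\equiv e_vad_{v+2}\equiv d_{v+1}d_{v+2}\,ba.
\end{gather*}

Now let $c=u_{v+2}\in S$. We have $ba\,cb\equiv bcab$ and $cb\,ba\equiv bcba\equiv cbab$. If none of $v,v+1,v+2$ is paired, then \eqref{r9} finishes the proof for $cb$. If $v$ or $v+1$ is paired, then \eqref{swap} gives
\[bcab\equiv bce_vba\equiv be_vcba\equiv bcba.\]
If $v+2$ is paired, then \eqref{swap}, with $v+1$ in place of $v$, gives
\[bcab\equiv cbe_{v+1}ab\equiv cbae_{v+1}b\equiv cbab.\]
The statement for $au_{v-1}$ is the one just proved, with $v-1$ in place of $v$.
\end{proof}

\begin{proposition}\label{commute}
Relation \eqref{x2} holds.
\end{proposition}
\begin{proof}
Let $k\ne j$ and $l\ne i$, and use induction on $|i-j|+|k-l|$. If some $v\notin\{k,l\}$ lies strictly between $i$ and $j$, then $x_{ji}=x_{jv}x_{vi}$, and both factors commute with $x_{lk}$ by induction. We may assume by symmetry that $|k-l|\le|i-j|$. After transposing $S$ and all words if necessary, we may also assume that $i\le j$. This leaves three cases.

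\smallskip\noindent\textbf{Case 1.} Suppose $j-i\le1$. If both words are single letters, then neither starts where the other ends. So they are equal or commute by \eqref{r1} or \eqref{r2}. If exactly one is a single letter, use \eqref{away}.

Otherwise the words are $e_i$ and $e_k$ with $i\ne k$. If $i$ has a neighbor other than $k$ in its class, write $e_i$ using the edges to that neighbor and apply \eqref{away}. The same argument works with $i$ and $k$ interchanged. If neither applies, then $\{i,k\}$ is a class $\{t-1,t\}$, and \eqref{x4} with $m=1$ gives
\[u_td_t\,d_tu_t\equiv d_tu_t^2d_t^2u_t\equiv d_tu_t\,u_td_t.\]

\smallskip\noindent\textbf{Case 2.} Suppose $(i,j)=(v-1,v+1)$ and $v\in\{k,l\}$. Since $|k-l|\le2$, $k\ne v+1$, and $l\ne v-1$, the word $x_{lk}$ is one of the seven in Lemma~\ref{local}.

\smallskip\noindent\textbf{Case 3.} Suppose $(i,j)=(v-1,v+2)$ and $\{k,l\}=\{v,v+1\}$. In the notation of Lemma~\ref{local} and its proof, $x_{ji}=cba$, and $x_{lk}$ is $b$ or $d_{v+1}$. We have
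\[b\,cba\equiv cbba\equiv cba\,b,\qquad d_{v+1}\,cba\equiv ce_va\equiv ca\equiv ce_{v+1}a\equiv cba\,d_{v+1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have verified \eqref{x1}, \eqref{x2}, and \eqref{x4}. If the class of $0$ is nontrivial, then \eqref{x5} is \eqref{r3}. If it is trivial, then \eqref{x5} is vacuous, since $i\re0\re j$ would require $d_1,u_1\in S$.

Relation \eqref{x3} is vacuous as well. Indeed, the smallest vertex $v$ of a crown would reach two other members $v'<v''$, or would be reached from two such members. A walk between $v$ and $v''$ passes through $v'$. This gives a chain of three distinct members under $\re$, which a crown does not contain.

Thus all relations of Theorem~\ref{general} hold for our words $x_{ji}$. Since $x_{i,i-1}=u_i$ and $x_{i-1,i}=d_i$, any two words in $S$ that act identically on $\YY$ are congruent.
\end{proof}

\subsection{Degrees of relations}
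Theorem~\ref{main} bounds $\delta(S)$ from above. The next two propositions provide the matching lower bounds.

\begin{proposition}\label{four}
Suppose $a=u_v$, $b=u_{v+1}$, and $c=u_{v+2}$ lie in $S$, and none of $v,v+1,v+2$ is paired. Then $\delta(S)\ge4$.
\end{proposition}
\begin{proof}
The action of a word determines the net change in each column. It therefore determines how often each of $a,b,c$ occurs. The only letters of $S$ that involve the vertex $v$ are $a$ and $b$. If each occurs once in a word of type $(\alpha,\beta)$, then $\alpha_v=1$ when $a$ is to the left of $b$, and $\alpha_v=0$ otherwise. So the action determines their relative order. The same holds for $b$ and $c$.

Consider words with exactly two $b$'s, one $a$, and one $c$, in which $a$ and $c$ both lie between the $b$'s. A factor of length at most $3$ in such a word cannot contain both $b$'s. By the previous paragraph, replacing this factor by one that acts identically gives another word of the same kind. The word $bcab$ is of this kind and $bcba$ is not, although they act identically.
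\end{proof}

\begin{proposition}\label{three}
If $S$ does not satisfy the hypothesis of Theorem~\ref{degree}(c), then $\delta(S)\ge3$.
\end{proposition}
\begin{proof}
We first list the relations between words of length at most $2$. Such a word that changes no column is empty, $u_id_i$, or $d_iu_i$. These act as $\id$, $p_iq_i$, and $p_{i-1}q_{i-1}$, so the only coincidences among them are \eqref{r3} and \eqref{r4}. Any other such word is determined up to order by the changes in the columns. Since $u_iu_{i+1}\ne u_{i+1}u_i$ and $d_id_{i+1}\ne d_{i+1}d_i$, the remaining coincidences are \eqref{r1} and \eqref{r2}.

Call the instances of \eqref{r1}--\eqref{r4} that involve only elements of $S$ the \emph{quadratic relations}. We must find a relation in $\A_S$ that they do not imply. Not every index is paired, so there is a largest $m\ge0$ such that $1,\dots,m$ are paired. Relation \eqref{r4} with $i=m$ is not among the quadratic relations.

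\smallskip\noindent\textbf{Case 1.} Suppose $m\ge2$, and let $\rho=\id-p_mq_m$. Let $u_m$ act on $\CC[\YY]$ as $p_mq_{m-1}+\rho$. Let the letters of index greater than $m$ act as $0$, and let the other letters act as usual. The operator $\rho$ commutes with all letters of index less than $m$, and $d_m\rho=0$. So the quadratic relations still hold. However, $u_m-u_md_mu_m$ now acts as $\rho(\id-p_{m-1}q_{m-1})$, which fixes the empty partition. Thus \eqref{r5} is not implied.

\smallskip\noindent\textbf{Case 2.} Suppose $m\le1$ and some $t>1$ is paired. Every quadratic relation preserves the number of letters of index greater than $m$. So $u_td_tu_t=u_t$ is not implied.

\smallskip\noindent\textbf{Case 3.} Suppose no $t>1$ is paired. After transposing, we may assume that $u_i,u_{i+1}\in S$ for some $i$. If $i$ is not paired, the quadratic relations preserve the subword formed by the letters $u_i$ and $u_{i+1}$. So they do not imply \eqref{r8}. If $i$ is paired, then $i=1$. Let $u_1$ and $d_1$ act as usual, and let all other letters act as the identity. The quadratic relations hold, but $u_2u_1d_1=u_2$ fails.
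\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree}]
Part (a) is Proposition~\ref{unbounded}. If no index is isolated, then Theorem~\ref{main} gives $\delta(S)\le4$. It gives $\delta(S)\le3$ unless the hypothesis of (b) holds. Transposing $S$ does not change $\delta(S)$, so (b) follows from Proposition~\ref{four}. Part (d) follows from Proposition~\ref{three}.

For (c), any two distinct operators satisfy a nontrivial relation, and by Lemma~\ref{indep} there is none of degree at most $1$. Hence $\delta(S)\ge2$. When $S$ consists of all the operators, the bound $\delta(S)\le2$ is \cite[Theorem 1.1]{LS2}, quoted in the introduction. For the other sets in (c), the only instances of \eqref{r5}--\eqref{r10} that can occur are $u_1d_1u_1=u_1$ and its transpose. Both follow from \eqref{r3}.
\end{proof}

\section{Conclusion}

Theorems~\ref{main} and~\ref{degree} settle the presentation problem for every set of up- and down-operators, and Theorem~\ref{fp} decides finite presentability for operators that change one part. One could next allow generators that change several parts at once. Is there a comparable criterion for the algebra generated by an arbitrary finite set of words in the $u_i$ and $d_i$?

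A second direction is the affine setting of \cite{KS,meinel}, in which particles move around a circle and an extra variable records their winding. Proposition~\ref{types} covers the case in which this variable is set to $1$. When the variable is kept, a walk is no longer determined by its endpoints, and the arguments of Section~\ref{secgraph} do not apply as they stand. We do not know the analogue of Theorem~\ref{degree} in that setting.

\end{document}
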